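\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt}
\newcommand{\mto}{\mapsto}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cC}{{\cal C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
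\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\Large\bf Every {\boldmath $p$}-adic Banach-Lie group of class {\boldmath $C^2$} is analytic}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
We prove that a Lie group of class $C^k$ ($2\leq k\leq\infty$) modelled on a Banach space over a valued extension field of $\Q_p$ has a unique $C^k$-compatible analytic structure. This confirms a conjecture of Gl\"ockner, without its loss of two derivatives and for norms which need not be ultrametric. If the norm is ultrametric, a topological group is already $p$-adic analytic when its multiplication differs from addition, in some chart, by a relative error $\ve<|p|$. This bound is optimal. We also settle the case $k=1$ for ultrametric model spaces, and show that the main theorem fails over every other complete ultrametric field.\\[3mm]
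{\footnotesize
{\bf AMS Subject Classification.} Primary 22E65, 22E20. Secondary 22A05, 22E35, 26E30, 46S10.\\[2mm]
{\bf Keywords and Phrases.} $p$-adic Lie group, Banach-Lie group, analyticity, Hausdorff series, logarithm, linearization, strict differentiability, Hilbert's fifth problem}

\section*{Introduction}
A finite-dimensional real Lie group of class $C^k$, $k\geq 1$, can be given analytic charts which are $C^k$-compatible with the original ones \cite[\S4.4]{MaZ}, and there are results of the same kind for real Banach-Lie groups (\cite{Bir}, \cite{Mai}). Gl\"ockner proved the $p$-adic counterpart for finite-dimensional groups over finite extensions of $\Q_p$ \cite[Theorem~A]{ANA}. For groups modelled on ultrametric Banach spaces, he constructed a strictly differentiable exponential map with Taylor expansions. He conjectured, in the introduction of \cite{ANA}, that such a group has a $C^k$-compatible analytic structure if it is of class $C^{k+2}$ over a valued extension field of $\Q_p$. We know of no later progress on this question.

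We prove the conjecture in a stronger form. Unless the contrary is stated, $\K$ is an ultrametric field containing $\Q_p$ as a topological subfield. Norms are not assumed ultrametric, and $C^k$-maps are those of \cite{BGN}, as in \cite{ANA}.\\[3mm]
{\bf Theorem~A.}
{\em Let $G$ be a Lie group of class $C^k_\K$ modelled on a Banach space $E$ over $\K$, where $2\leq k\leq\infty$. Then $G$ has exactly one $\K$-analytic Lie group structure which is $C^k_\K$-compatible with the given one. There are a continuous Lie bracket on $E$ and a $C^k_\K$-diffeomorphism $\exp_G$, from an open $0$-neighbourhood in $E$ onto an open identity neighbourhood in $G$, which carries the Baker-Campbell-Hausdorff multiplication to that of $G$. The same holds for $k=1$ if $\K$ is complete and $\dim E<\infty$.}\\[3mm]
Even in finite dimensions this goes beyond \cite{ANA}, since fields like $\C_p$ are allowed. If the model space is ultrametric, analyticity can be obtained without any differentiability. Call a homeomorphism $\phi$ from an open identity neighbourhood of a topological group onto an open subset of a Banach space a {\em chart at $1$} if $\phi(1)=0$, and write $x*y:=\phi(\phi^{-1}(x)\phi^{-1}(y))$.\\[3mm]
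{\bf Theorem~B.}
{\em A topological group can be made a $\Q_p$-analytic Lie group modelled on an ultrametric Banach space if and only if it has a chart at $1$, with values in such a space, for which
\begin{equation}\label{almost}
\|x*y-x-y\|\leq\ve\,\max\{\|x\|,\|y\|\}\quad\mbox{for all $x,y$ close to $0$,}
\end{equation}
with some constant $\ve<|p|$. The analytic structure is unique. The assertion becomes false if $\ve=|p|$ is allowed, even in dimension one.}\\[3mm]
The proof also decides the case of first order differentiability.\\[3mm]
{\bf Theorem~C.}
{\em Let $G$ be a Lie group modelled on an ultrametric Banach space over $\K$, whose chart changes and group operations are differentiable at each point $($resp., $C^1_\K$; resp., strictly differentiable$)$. Then $G$ has a $\K$-analytic Lie group structure which is compatible in the same sense if and only if, in some chart of $G$, multiplication is differentiable at the single point $(1,1)$. This structure is unique. In the first and the third case it always exists.}\\[3mm]
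The remaining hypotheses cannot be omitted.\\[3mm]
{\bf Theorem~D.}
{\em Let $\K$ be any complete ultrametric field.}
\begin{itemize}
\item[(a)] {\em If $\K$ contains $\Q_p$, there are a $C^1_\K$-Lie group modelled on $c_0(\K)$ and a strictly differentiable Lie group modelled on $\ell^1(\K)$, neither of which is isomorphic as a topological group to a $\K$-analytic Banach-Lie group.}
\item[(b)] {\em If $\K$ contains no $\Q_p$ as a topological subfield, there is a two-dimensional smooth Lie group over $\K$ without a $C^1_\K$-compatible analytic structure.}
\end{itemize}
Thus, for a complete ultrametric field $\K$ and $1\leq k\leq\infty$, all Banach-Lie groups of class $C^k_\K$ have compatible analytic structures precisely when $k\geq2$ and $\K$ extends some $\Q_p$. For local fields of positive characteristic, (b) is due to Gl\"ockner, who obtained a stronger conclusion in that case \cite{NOA}.\\[3mm]
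{\bf The finite-dimensional construction.}
In \cite{ANA}, the logarithm is obtained as the limit of $p^{-n}x^{p^n}$, and we take over this idea. The analytic structure there comes from Lazard's characterization of $p$-adic Lie groups among pro-$p$-groups \cite{Laz}. Compatibility is then checked in coordinates of the second kind, for which the differentiability of one-parameter groups is enough.\\[3mm]
{\bf Difficulties in infinite dimensions.}
Both arguments need a finite set of generators. Without one, two steps are missing, as pointed out in \cite{ANA}. The logarithm has to be $C^k$ as a function of a vector variable, and the multiplication has to be identified with the Hausdorff series. The first step calls for control of iterated difference quotients, which Taylor expansions are not known to provide. The second cannot be done by comparing derivatives, since a $p$-adic function with zero derivative need not be locally constant. Lazard's correspondence between saturated groups and Lie algebras \cite[IV.3.2.6]{Laz} is a close relative of the second step, but it requires a filtration by subgroups, and already $\ell^1(\Q_p)$ has no small open subgroups.\\[3mm]
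{\bf Strategy of proof.}
In Section~\ref{seclog}, we consider charts in which $x^p=px$ and multiplication is additive to first order. The adjoint action provides a Lie bracket. The given multiplication and the Hausdorff multiplication then have the same power maps and the same conjugations. We expand $(xy)^p$ by one identity, valid for both, and find that their difference satisfies a recursive inequality which forces it to vanish.

In Section~\ref{seclin}, we find such a chart of class $C^k$ by linearizing the $p$-th power map, in the manner of Koenigs and Sternberg \cite{Ste}. We solve for the whole rescaled orbit in a sequence space. This is Irwin's method \cite{Irw}, which Gl\"ockner has used over valued fields (see \cite{SUR}). The new ingredient, Lemma~\ref{rescale}, shows that the rescaling costs no derivatives.

In Section~\ref{secult}, we construct such a chart from (\ref{almost}) alone. The main point is that (\ref{almost}), which compares only elements of similar size, implies estimates for elements of very different sizes. Section~\ref{secex} contains the counterexamples. The lemmas of Section~\ref{secbasic} are proved in an appendix.\\[3mm]
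{\bf Directions for further research.}
The second example in Theorem~D\,(a) resembles the twisted sums which lead out of the class of Banach spaces \cite{Rib}. We do not know whether every strictly differentiable $p$-adic Banach-Lie group becomes analytic if quasi-Banach model spaces are admitted.

\section{Basic definitions and facts}\label{secbasic}
We write $\kappa:=|p|\in\;]0,1[$ and $\A:=\{t\in\K\colon|t|\leq1\}$, and let $B_s$ be the closed ball of radius $s$ around $0$ in the normed space at hand. Products carry the maximum norm. The absolute value on $\Q_p$ is the one induced by $\K$. Items {\bf\ref{defck}}--{\bf\ref{ift}} apply to every ultrametric field.

\begin{numba}\label{defck}
Let $E,F$ be normed spaces, $U\sub E$ be open, and
\[
U^{[1]}:=\{(x,y,t)\in U\times E\times\K\colon x+ty\in U\}.
\]
A continuous map $f\colon U\to F$ is $C^1$ if $t^{-1}(f(x+ty)-f(x))$ extends to a continuous map $f^{[1]}$ on $U^{[1]}$. It is $C^{k+1}$ if, in addition, $f^{[1]}$ is $C^k$. The map $f'(x):=f^{[1]}(x,\cdot,0)$ is continuous and linear. The $C^k$-property is local and is preserved by composition \cite{BGN}. We put $U^{[2]}:=(U^{[1]})^{[1]}$.
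\end{numba}

\begin{numba}\label{defdiff}
We call $f$ {\em differentiable at $x$} if $f(x+y)=f(x)+f'(x)y+o(\|y\|)$ for a continuous $\K$-linear map $f'(x)$. It is {\em strictly differentiable at $x$} if
\[
f(z)-f(y)=f'(x)(z-y)+o(\|z-y\|)\quad\mbox{as $(y,z)\to(x,x)$,}
\]
and $SC^1$ if this holds for all $x$. One has $C^2\Rightarrow SC^1\Rightarrow C^1$ \cite[Remark~3.17]{IM2}. If $\K$ is complete and $E$ has a finite basis $e_1,\ldots,e_d$, then $C^1\Rightarrow SC^1$. Indeed, all norms on $E$ are equivalent, and for small $z=\sum z_ie_i$ we have
\[
f(y+z)-f(y)=\sum_{i=1}^d z_i\,f^{[1]}(y+z_1e_1+\cdots+z_{i-1}e_{i-1},e_i,z_i).
\]
In infinite dimensions, a $C^1$-map need not be differentiable in the above sense.
\end{numba}

\begin{numba}
A map between open subsets of Banach spaces is {\em analytic}, or $C^\omega$, if around each point $x$ it has the form $f(x+y)=\sum_n f_n(y,\ldots,y)$, with continuous $n$-linear maps $f_n$ such that $\sum_n\|f_n\|\rho^n<\infty$ for some $\rho>0$ (cf.\ \cite{BVa}). Convergent series can be re-expanded, substituted into each other and inverted by the usual majorant arguments, which need only the triangle inequality. If $f$ is analytic, then so is $f^{[1]}$, because locally $f(z)-f(y)=T(y,z)(z-y)$ with an operator-valued convergent series $T$. Hence analytic maps are smooth.
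\end{numba}

\begin{numba}\label{ift}
(Inverse Function Theorem). {\em Let $f$ be a $C^k$-map from an open subset of a Banach space $E$ to $E$, where $2\leq k\leq\infty$ or $k=\omega$. If $f'(x)$ is invertible, then $f$ restricts to a $C^k$-diffeomorphism between open neighbourhoods of $x$ and $f(x)$.} For $k\neq\omega$ this is \cite[Theorem~5.1]{IM2}, also stated in \cite[\S2]{SUR}. The norm need not be ultrametric, nor $\K$ complete.
\end{numba}

Lie groups of each of these classes are defined as usual. Two structures on a group are {\em compatible} in a class if the identity map and its inverse belong to that class. Once a chart at $1$ is chosen, we identify small elements of the model space with elements of the group. Thus $x^n$ is a group power, while $nx$ is a scalar multiple. We write $c_g(y):=gyg^{-1}$.

\begin{defn}
Let $S$ be a topological space and $f\colon S\times U\to F$, $(s,x)\mto f_s(x)$ be a map. We call $f$ a {\em $C^0$-family} if it is continuous. It is a {\em $C^{k+1}$-family} if it is continuous, each $f_s$ is $C^1$, and $(s,\xi)\mto f_s^{[1]}(\xi)$ is a $C^k$-family on $S\times U^{[1]}$.
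\end{defn}
Every $C^k$-map on $\A\times U$ is a $C^k$-family. This follows by induction from the formula $f_s^{[1]}(x,y,t)=f^{[1]}((s,x),(0,y),t)$.

The next three lemmas are of a routine nature; their proofs are given in Appendix~\ref{app}.

\begin{la}\label{super}
Let $S$ be compact, $k\in\N_0$ and $f\colon S\times U\to F$ be a $C^k$-family. Then
\[
f_*\colon C(S,U)\to C(S,F),\qquad f_*(\gamma)(s):=f_s(\gamma(s))
\]
is $C^k$ with respect to the supremum norms. If $k\geq1$, then $(f_*'(\gamma)\eta)(s)=f_s'(\gamma(s))\eta(s)$.
\end{la}

\begin{la}\label{homdiff}
Let $\cC$ be the class of everywhere differentiable maps, of $C^1$-maps, or of $SC^1$-maps. Let $f\colon G\to H$ be a continuous homomorphism between Banach-Lie groups of class $\cC$. If $f$ is differentiable at $0$ with respect to some charts at $1$ of $G$ and $H$, then $f$ is of class $\cC$.
\end{la}

\begin{la}\label{bch}
Let $E$ be a Banach space over $\K$ with a continuous Lie bracket. The Hausdorff series defines an analytic map $(x,y)\mto x\circ y$ near $(0,0)$, with the following properties.
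\begin{itemize}
\item[\rm(a)] On small elements, $\circ$ is associative with neutral element $0$, and
\[
(tx)\circ(ux)=(t+u)x\quad(t,u\in\A),\qquad x\circ y\circ(-x)=e^{\ad x}y.
\]
\item[\rm(b)] There is $C>0$ such that, for small $s$ and all $x,y,x',y'\in B_s$,
\[
\|(x\circ y-x-y)-(x'\circ y'-x'-y')\|\leq Cs\,(\|x-x'\|+\|y-y'\|).
\]
\end{itemize}
\end{la}

\section{Logarithmic charts and the Hausdorff series}\label{seclog}
In this section, we show that two simple properties of a chart make the multiplication analytic.

\begin{defn}
A chart at $1$ of a topological group is {\em logarithmic} if:
\begin{itemize}
\item[\bf H1] $x^p=px$ for all $x$ close to $0$;
\item[\bf H2] for each $\ve>0$ there is $s>0$ such that $\|x*y-x-y\|\leq\ve\min\{\|x\|,\|y\|\}$ for all $x,y\in B_s$.
\end{itemize}
\end{defn}

\begin{la}\label{linear}
With respect to logarithmic charts, the following holds.
\begin{itemize}
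\item[\rm(a)] For each $n\in\Z$, we have $x^n=nx$ near $0$.
\item[\rm(b)] Every continuous homomorphism $f\colon G\to H$ agrees near $0$ with a continuous $\Q_p$-linear map.
\item[\rm(c)] Let $\Ad(g)$ be the linear map belonging to $c_g$. Then $c_g(y)=\Ad(g)y$ for all $g,y$ in one fixed $0$-neighbourhood, and $\|\Ad(g)-\id\|\to0$ as $g\to0$.
\end{itemize}
\end{la}
\begin{proof}
(a) By {\bf H2}, we have $x^{-1}=-x+o(\|x\|)$ and hence $x^n=nx+o(\|x\|)$. For $x$ in a small ball, {\bf H1} gives
\[
p^mx^n=(x^n)^{p^m}=(p^mx)^n=p^mnx+o(\kappa^m)\quad\mbox{as $m\to\infty$.}
\]
Divide by $p^m$.

(b) On a small ball we have $f(px)=pf(x)$ and $f(x*y)=f(x)*f(y)$. Hence $T(x):=p^{-n}f(p^nx)$ is independent of $n$ for large $n$, and defines a continuous extension $T$ of $f$ from this ball to the whole model space. By {\bf H2}, in either group,
\[
x+y=\lim_{n\to\infty}p^{-n}\big((p^nx)*(p^ny)\big).
\]
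Therefore $T(x+y)=\lim p^{-n}((p^nTx)*(p^nTy))=Tx+Ty$. A continuous additive map is $\Q_p$-linear.

(c) Since $(g,y)\mto c_g(y)$ is continuous, the ball in (b) can be chosen independently of small $g$. Apply {\bf H2} to both sides of $g*y=(\Ad(g)y)*g$. For $\ve<1$ and sufficiently small $g,y$, we get $\|\Ad(g)y-y\|\leq\ve(\|y\|+\|\Ad(g)y\|)$. By scaling, this holds for all $y$. Thus $\|\Ad(g)-\id\|\leq2\ve/(1-\ve)$.
\end{proof}

We shall use the following identity, valid in every group:
\begin{equation}\label{collect}
(xy)^p=x^py^p\,v_{p-1}\cdots v_1,\qquad\mbox{where}\quad v_j:=y^{-j}w_jy^j,\quad w_j:=y^{-1}x^{-j}yx^j.
\end{equation}
To verify it, write $(xy)^p=x^p(yw_{p-1})\cdots(yw_1)y$ and move the factors $y$ to the left.

\begin{prop}\label{rigid}
Let $G$ be a topological group with a logarithmic chart $\psi$, taking values in a Banach space $E$ over $\K$. Assume that $\Ad(g)$ is $\K$-linear for each $g\in G$ $($which is automatic if $\K=\Q_p)$. Then $E$ has a continuous $\K$-Lie bracket such that $x*y=x\circ y$ near $(0,0)$. The left translates of a restriction of $\psi$ make $G$ a $\K$-analytic Lie group.
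\end{prop}
\begin{proof}
{\em Step~1: the bracket.} In the Banach algebra of continuous $\K$-linear operators on $E$, the exponential and logarithmic series are mutually inverse near $0$ and $\id$. By Lemma~\ref{linear}\,(c), we can define $\ad x:=\log\Ad(x)$ for small $x$. Then $\ad(px)=p\ad x$ by {\bf H1}, and we extend $\ad$ to $E$ by this rule. Since $\ad$ is bounded on a ball, we obtain $\|\ad x\|=O(\|x\|)$. Consequently,
\[
\ad(x*y)=\log(e^{\ad x}e^{\ad y})=\ad x+\ad y+O\big((\|x\|+\|y\|)^2\big).
\]
Write $x+y=(x*y)*w$. For small $x,y$, {\bf H2} gives
\[
\|w\|\leq2\|x+y-x*y\|=o(\|x\|+\|y\|).
\]
Using the previous formula twice, we find that $\ad(x+y)=\ad x+\ad y+o(\|x\|+\|y\|)$. Replacing $(x,y)$ by $(p^nx,p^ny)$ and letting $n\to\infty$, we see that $\ad$ is additive.

Set $[x,y]:=(\ad x)y$. From $\Ad(x)x=x$ we get $[x,x]=0$, first for small $x$ and then for all $x$. So the bracket is antisymmetric. It is $\K$-linear in $y$, hence $\K$-bilinear, and it is continuous. Taking logarithms in $\Ad(c_g(y))=\Ad(g)\Ad(y)\Ad(g)^{-1}$ yields
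\[
\ad(\Ad(g)y)=\Ad(g)(\ad y)\Ad(g)^{-1}.
\]
Put $g=p^nx$, so that $\Ad(g)=\id+p^n\ad x+O(\kappa^{2n})$. Comparing first order terms, we obtain $\ad[x,y]=[\ad x,\ad y]$, which is the Jacobi identity.\vspace{1mm}

{\em Step~2: comparison of the two multiplications.} Define
\[
D(x,y):=x*y-x\circ y,\qquad\Omega_s:=\{(x,y)\colon\|x\|+\|y\|\leq s\},
\]
and let $N(s)$ be the least number such that $\|D(x,y)\|\leq N(s)\|y\|$ on $\Omega_s$. By {\bf H2} and Lemma~\ref{bch}\,(b), $N(s)$ is finite for small $s$, and $N(s)\to0$ as $s\to0$. For $(a,b)\in\Omega_s$ and $a',b'\in B_s$, the same lemma gives
\begin{equation}\label{compare}
\|a*b-a'\circ b'\|\leq N(s)\|b\|+(1+Cs)(\|a-a'\|+\|b-b'\|).
\end{equation}
Let $s$ be small, $(x,y)\in\Omega_s$ and $\theta:=\|x\|\,\|y\|$. The implied constants below do not depend on $s$, $x$ or $y$.

Identity (\ref{collect}) holds for $*$. It also holds for $\circ$, since its verification involves only boundedly many products of small elements. We mark the quantities belonging to $\circ$ by a prime. The two multiplications have the same powers and the same conjugations near $0$, by Lemmas~\ref{bch}\,(a) and~\ref{linear}. Thus, for $1\leq j<p$,
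\[
y*w_j=e^{-j\ad x}y=y\circ w_j',\qquad v_j=e^{-j\ad y}w_j,\qquad v_j'=e^{-j\ad y}w_j'.
\]
Since $\|e^{-j\ad x}y-y\|=O(\theta)$, {\bf H2} and Lemma~\ref{bch}\,(b) show that $w_j$ and $w_j'$ are $O(\theta)$. In particular $\|w_j\|\leq\|x\|$, whence $(y,w_j)\in\Omega_s$. It follows that
\[
\|w_j-w_j'\|\leq2\|y\circ w_j-y\circ w_j'\|=2\|D(y,w_j)\|=O(N(s)\theta).
\]
Hence $v_j$ and $v_j'$ are $O(\theta)$, and $\|v_j-v_j'\|=O(N(s)\theta)$. Put
\[
z:=v_{p-1}*\cdots*v_1,\qquad z':=v'_{p-1}\circ\cdots\circ v'_1.
\]
All partial products are $O(\theta)$, and $\theta\leq s^2$. So (\ref{compare}) can be applied $p-2$ times, and gives $\|z-z'\|=O(N(s)\theta)$.

Next, put $a:=(px)*(py)$ and $a':=(px)\circ(py)$. Their norms are at most $(\kappa+o(1))s$ as $s\to0$. Therefore $(a,z)\in\Omega_s$ and $a',z'\in B_s$. Moreover $\|a-a'\|\leq\kappa N(\kappa s)\|y\|$. By (\ref{collect}), we have $p\,(x*y)=a*z$ and $p\,(x\circ y)=a'\circ z'$. Now (\ref{compare}) yields
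\[
\kappa\|D(x,y)\|\leq(1+Cs)\,\kappa N(\kappa s)\|y\|+O(N(s)\theta).
\]
As $\theta\leq s\|y\|$, we conclude that $N(s)\leq(1+Cs)N(\kappa s)+O(sN(s))$. The last term can be absorbed in the left hand side. So there is $C'>0$ such that
\[
N(s)\leq(1+C's)N(\kappa s)\quad\mbox{for all small $s$.}
\]
By iteration, $N(s)\leq e^{C's/(1-\kappa)}N(\kappa^ns)$ for all $n$. Hence $N(s)=0$.\vspace{1mm}

{\em Step~3: the global structure.} In the chart $\psi$, multiplication and inversion are analytic near $0$, and each $c_g$ is $\K$-linear near $0$. For a small symmetric open identity neighbourhood $W$, the charts $gW\to E$, $h\mto\psi(g^{-1}h)$ therefore have analytic transition maps. The formulas $(gx)(hy)=gh\,c_{h^{-1}}(x)\,y$ and $(gx)^{-1}=g^{-1}c_g(x^{-1})$ show that the group operations are analytic.
\end{proof}

\section{Higher differentiability of the logarithm}\label{seclin}
We now construct a logarithmic chart of class $C^k$. The map $s^{-2}g(sy)$ in the following lemma is in general only $C^{k-2}$ in the pair $(s,y)$. The point is that nothing is lost in the variable $y$.

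\begin{la}\label{rescale}
Let $U$ be an open ball around $0$ in a normed space $E$ over $\K$, and let $g\colon U\to E$ be a $C^k$-map, where $2\leq k<\infty$, with $g(0)=0$ and $g'(0)=0$. Then
\[
R_s(y):=s^{-2}g(sy)\qquad(0\neq s\in\A,\ y\in U)
\]
extends to a $C^k$-family $R\colon\A\times U\to E$. For all $s\in\A$, we have $R_s(0)=0$ and $R_s'(0)=0$.
\end{la}
\begin{proof}
The map $h:=g^{[1]}$ is $C^{k-1}$, and $h(0,v,0)=0$ for all $v\in E$. For $s\in\A$, $y\in U$ and $(y,v,t)\in U^{[1]}$, define
\[
R_s(y):=h^{[1]}\big((0,y,0),(0,0,1),s\big),\qquad P_s(y,v,t):=h^{[1]}\big((0,v,0),(y,0,t),s\big).
\]
These expressions make sense because $\A U\sub U$, and both are $C^{k-2}$ jointly in all variables, including $s$. For $s\neq0$ they reduce to
\[
R_s(y)=s^{-2}g(sy),\qquad P_s(y,v,t)=s^{-1}h(sy,v,st).
\]
Hence $R_s(y+tv)-R_s(y)=tP_s(y,v,t)$, first for $s\neq0$ and then for $s=0$ by continuity. So each $R_s$ is $C^1$, with $R_s^{[1]}=P_s$. The defining formulas give $R_s(0)=0$ and $P_s(0,v,0)=0$.

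It remains to show that
\begin{equation}\label{secondq}
u^{-1}\big(P_s(y+uy',v+uv',t+ut')-P_s(y,v,t)\big)
\end{equation}
extends to a $C^{k-2}$-map on $\A\times U^{[2]}$. Then $P$ is a $C^{k-1}$-family, and $R$ is a $C^k$-family.

Where $u\neq0$, the map (\ref{secondq}) is $C^{k-2}$ because $P$ is. The points with $u=0$ lie in the open subset of $\A\times U^{[2]}$ on which $(y,v+uv',t)\in U^{[1]}$. On this set,
\begin{eqnarray*}
P_s(y,v+uv',t)-P_s(y,v,t)&=&u\,P_s(y+tv,v',tu),\\
P_s(y+uy',v+uv',t+ut')-P_s(y,v+uv',t)&=&u\,h^{[1]}\big((sy,v+uv',st),(y',0,t'),su\big).
\end{eqnarray*}
Indeed, for $t\neq0$ both sides of the first equation equal $t^{-1}(R_s(y+tv+tuv')-R_s(y+tv))$. For $s\neq0$, the second equation follows from $P_s(y,v,t)=s^{-1}h(sy,v,st)$. Both extend by continuity. Adding them, we see that (\ref{secondq}) agrees on this set with
\[
P_s(y+tv,v',tu)+h^{[1]}\big((sy,v+uv',st),(y',0,t'),su\big),
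\]
which is defined also for $u=0$ and is $C^{k-2}$. The assertion follows, since the $C^{k-2}$-property is local.
\end{proof}

\begin{prop}\label{koenigs}
Let $E$ be a Banach space over $\K$, and $2\leq k\leq\infty$ or $k=\omega$. Let $\tau$ be a $C^k$-map from an open $0$-neighbourhood in $E$ to $E$, with $\tau(0)=0$ and $\tau'(0)=p\id$. Then
\[
L(x):=\lim_{n\to\infty}p^{-n}\tau^n(x)
\]
defines a $C^k$-diffeomorphism between open $0$-neighbourhoods, such that $L(0)=0$, $L'(0)=\id$, and $L(\tau(x))=pL(x)$ near $0$.
\end{prop}
\begin{proof}
Put $g:=p^{-1}\tau-\id$, restricted to a small open ball $U$. The sequence $\gamma_n=p^{-n}\tau^n(x)$ is determined by
\begin{equation}\label{orbit}
\gamma_0=x,\qquad\gamma_{n+1}=\gamma_n+p^{-n}g(p^n\gamma_n).
\end{equation}
Assume first that $k\neq\omega$. The set $S:=\{p^n\colon n\in\N_0\}\cup\{0\}\sub\A$ is compact. Via $\gamma_n:=\gamma(p^n)$, we identify $X:=C(S,E)$ with the Banach space of convergent sequences in $E$. The formula $(J\gamma)_n:=\sum_{m<n}p^m\gamma_m$ defines a continuous linear map $J\colon X\to X$. Let $R$ be the family from Lemma~\ref{rescale}, restricted to $S\times U$. By Lemma~\ref{super},
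\[
\Psi\colon C(S,U)\to X,\qquad\Psi(\gamma):=\gamma-JR_*(\gamma)
\]
is $C^k$, with $\Psi(0)=0$ and $\Psi'(0)=\id$. (If $k=\infty$, apply both lemmas for every finite order.) By {\bf\ref{ift}}, $\Psi$ has a local $C^k$-inverse at $0$.

Let $\iota(x)\in X$ be the constant sequence with value $x$. Since $p^nR_{p^n}(y)=p^{-n}g(p^ny)$, the equation $\Psi(\gamma)=\iota(x)$ is equivalent to (\ref{orbit}). So for small $x$ the limit $L(x)$ exists and equals $\lim\circ\,\Psi^{-1}\circ\iota\,(x)$, where $\lim\colon X\to E$ is continuous and linear. Thus $L$ is $C^k$, with $L(0)=0$ and $L'(0)=\id$.

If $k=\omega$, read (\ref{orbit}) as a recursion for power series in $x$, and put $\|f\|_\rho:=\sum_j\|f_j\|\rho^j$. There are $C,\rho_0>0$ with $\|g\|_\rho\leq C\rho^2$ for $\rho\leq\rho_0$. Choose $\rho\leq\rho_0/2$ with $4C\rho\leq1-\kappa$. By induction, $\|\gamma_n\|_\rho\leq2\rho$ and $\|\gamma_{n+1}-\gamma_n\|_\rho\leq4C\rho^2\kappa^n$. So the $\gamma_n$ converge to a convergent power series $L$ with linear term $\id$.

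In both cases, $L$ is a local $C^k$-diffeomorphism by {\bf\ref{ift}}. The functional equation is clear from the definition of $L$.
\end{proof}

\begin{cor}\label{logchart}
A Banach-Lie group of class $C^k_\K$, where $2\leq k\leq\infty$ or $k=\omega$, has a logarithmic chart of class $C^k_\K$.
\end{cor}
\begin{proof}
In a chart $\phi$ at $1$, multiplication has the derivative $(x,y)\mto x+y$ at $(0,0)$. So Proposition~\ref{koenigs} applies to $\tau(x):=x^p$, and the $C^k$-chart $L\circ\phi$ satisfies {\bf H1}. In this chart, multiplication is strictly differentiable at $(0,0)$. Comparing $x*y$ with $x*0$ and with $0*y$, we obtain {\bf H2}.
\end{proof}

\begin{cor}\label{unique}
A continuous homomorphism $f$ between $\K$-analytic Banach-Lie groups is $\Q_p$-analytic. If $f$ is differentiable or $C^1$ over $\K$, then it is $\K$-analytic.
\end{cor}
\begin{proof}
In analytic logarithmic charts, $f$ agrees near $0$ with a continuous $\Q_p$-linear map $T$, by Lemma~\ref{linear}\,(b). Under the extra hypothesis, $Ty=\lim p^{-n}f(p^ny)=f'(0)y$ is $\K$-linear in $y$. Translations carry analyticity from $1$ to every point.
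\end{proof}
Applied to the identity map, this corollary proves all uniqueness assertions in Theorems A, B and~C.\\[3mm]
{\bf Proof of Theorem~A for {\boldmath $k\geq2$}.}
Let $\psi$ be a logarithmic $C^k_\K$-chart of $G$. Each $c_g$ is $C^k_\K$, whence $\Ad(g)=c_g'(0)$ is $\K$-linear. Proposition~\ref{rigid} provides a bracket and a $\K$-analytic structure. The analytic atlas consists of left translates of a restriction of $\psi$, and these are also $C^k_\K$-charts of $G$. Hence the two structures are $C^k_\K$-compatible, and a restriction of $\psi^{-1}$ serves as $\exp_G$.\Punkt

\section{Analytic structures from almost additive charts}\label{secult}
In this section, the model space is ultrametric. We write $xy$ for $x*y$. No Lipschitz condition is imposed on the translations, so the metric of the model space is not known to be comparable to an invariant metric. We therefore work mostly with the latter.

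\begin{prop}\label{ultra}
Let $G$ be a topological group and $\phi$ be a chart at $1$, with values in an ultrametric Banach space $E$ over $\Q_p$, which satisfies {\rm(\ref{almost})} for some $\ve\in\;]0,\kappa[$. Put $\delta:=\ve/\kappa<1$ and $d(x,y):=\|x^{-1}y\|$. For sufficiently small $r>0$ and $B:=B_r$, the following holds.
\begin{itemize}
\item[\rm(a)] Each $B_s$ with $0<s\leq r$ is an open subgroup, and $d$ is a left invariant ultrametric defining the topology of $B$. For $x\in B$, $j\in\Z$ and $n\in\N_0$, we have $\|x^j\|=|j|\,\|x\|$ and $\|x^{p^n}-p^nx\|\leq\delta\kappa^n\|x\|$.
\item[\rm(b)] $d(y,c_g(y))\leq\delta\|y\|$ for all $g,y\in B$. The metric $d$ is bi-invariant and complete.
\item[\rm(c)] Let $\beta(s)$ be the least number such that $d(y,c_g(y))\leq\beta(s)\|y\|$ for all $g\in B_s$ and $y\in B$. Then $\beta(s)\to0$ as $s\to0$.
\item[\rm(d)] For $x,y\in B$, we have $d((xy)^p,x^py^p)\leq\beta(\|x\|)\|y\|$ and $d(x^p,y^p)=\kappa\,d(x,y)$. The $p$-th power map is a bijection $B\to B_{\kappa r}$.
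\item[\rm(e)] The limit $x\boxplus y:=\lim_{n\to\infty}(x^{p^n}y^{p^n})^{p^{-n}}$ exists for all $x,y\in B$. It makes $(B,\|.\|)$ the closed ball of radius $r$ in an ultrametric Banach space $E'$ over $\Q_p$, and the inclusion $B\to E'$ is a logarithmic chart.
\item[\rm(f)] If multiplication is differentiable at $(0,0)$, then $L(x):=\lim_{n\to\infty}p^{-n}x^{p^n}$ exists in $E$ and defines a homeomorphism $L\colon B\to B$. The chart $L\circ\phi$ is logarithmic, and both $L(x)$ and $L^{-1}(x)$ are $x+o(\|x\|)$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Inversion is continuous, so (\ref{almost}) applies to the pair $(x,x^{-1})$ for small $x$. It shows that $\|x^{-1}\|=\|x\|$ and $\|x^{-1}+x\|\leq\ve\|x\|$. Hence small balls are subgroups, and the assertion on $d$ follows. By induction, for $s\leq r$,
\begin{equation}\label{words}
\|x_1^{\pm1}\cdots x_m^{\pm1}-(\pm x_1\pm\cdots\pm x_m)\|\leq\ve s\qquad\mbox{for all $x_1,\ldots,x_m\in B_s$.}
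\end{equation}
In particular, $\|x^j\|=\|x\|$ if $j$ is prime to $p$, and $\|x^p-px\|\leq\delta\|px\|$. Iterating the last estimate gives the remaining assertions. For later use, note that (\ref{words}) also yields
\begin{equation}\label{near}
\|y'-y\|\leq\delta\|y\|\quad\Longrightarrow\quad\|y'\|=\|y\|\ \mbox{ and }\ d(y,y')\leq\delta\|y\|.
\end{equation}

(b) Let $g\in B$ and $0\neq y\in B$. Choose $n\geq0$ maximal with $u:=p^{-n}y\in B$, and put $a:=u^{p^n}$. As $\|u\|>\kappa r$, (\ref{words}) gives $\|c_g(u)-u\|\leq\ve r\leq\delta\|u\|$. Since $c_g(a)=c_g(u)^{p^n}$, part~(a) shows that
\[
\|a-y\|\leq\delta\|y\|\qquad\mbox{and}\qquad\|c_g(a)-y\|\leq\delta\|y\|.
\]
By (\ref{near}), we have $\|c_g(a)\|=\|y\|$, $d(y,c_g(a))\leq\delta\|y\|$, and $y=ay_1$ with $\|y_1\|\leq\delta\|y\|$. Repeat the construction with $y_1$, and so on, stopping if a remainder is trivial. We obtain
\[
y=a\,a_1\cdots a_{m-1}\,y_m,\qquad\|c_g(a_i)\|=\|y_i\|\leq\delta^i\|y\|.
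\]
Since $y_m\to0$ and $c_g$ is continuous, also $\|c_g(y_m)\|\leq\delta\|y\|$ for large $m$. Hence $d(c_g(a),c_g(y))\leq\delta\|y\|$, and so $d(y,c_g(y))\leq\delta\|y\|$. In particular $\|c_g(y)\|=\|y\|$, which means that $d$ is bi-invariant.

Completeness follows by Klee's argument \cite{Kle}. As $d$ is bi-invariant, the completion of $(B,d)$ is a topological group. The space $B$ is completely metrizable, being a closed ball in $E$, so it is a dense $G_\delta$-set in this completion. The same holds for each of its cosets. By Baire's Theorem any two cosets meet, so there is only one.

(c) For $g\in B$, let $\Delta(g)\leq\delta$ be the least number with $d(y,c_g(y))\leq\Delta(g)\|y\|$ for all $y\in B$. Since conjugations are isometries, $\{g\colon\Delta(g)\leq t\}$ is a subgroup for each $t>0$. It is closed, because $c_g(y)$ is continuous in $g$. Put $\lambda:=\max\{\kappa,\delta\}<1$. If $c_g(y)=yw$, then
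\[
c_{g^p}(y)=y\,w\,c_g(w)\cdots c_{g^{p-1}}(w).
\]
By (b), the product of the last $p$ factors has distance at most $\delta\|w\|$ from $w^p$, and $\|w^p\|=\kappa\|w\|$. Thus $\Delta(g^p)\leq\lambda\Delta(g)$, and $\Delta\leq\lambda^n$ on all $p^n$-th powers of elements of $B$.

Each $g\in B_{\kappa^nr}$ can be written as $g=(p^{-n}g)^{p^n}g_1$ with $\|g_1\|\leq\delta\|g\|$, by (a) and (\ref{near}). Iterating, we see that $g$ is a limit of products of $p^n$-th powers. Hence $\beta(\kappa^nr)\leq\lambda^n$. We now shrink $r$ so that $\beta(r)<\kappa$. This does not affect (a)--(c).

(d) In (\ref{collect}), we have $\|v_j\|=\|w_j\|\leq\beta(\|x\|)\|y\|$. This is the first assertion. As $\beta(r)<\kappa$, it follows that $d(x^p,(xy)^p)=\|y^p\|=\kappa\,d(x,xy)$, which is the second.

Given $b\in B_{\kappa r}$, define $x_0:=0$, $e_n:=x_n^{-p}b\in B_{\kappa r}$, $u_n:=p^{-1}e_n\in B$ and $x_{n+1}:=x_nu_n$. Then
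\[
\|e_{n+1}\|\leq\max\{d(x_{n+1}^p,x_n^pu_n^p),\,d(u_n^p,e_n)\}\leq\max\{\beta(r)/\kappa,\,\delta\}\,\|e_n\|.
\]
So $e_n\to0$, and $(x_n)$ is a Cauchy sequence for $d$. Its limit is a $p$-th root of $b$.

(e) The construction follows the one for uniform pro-$p$-groups \cite[\S4.3]{Dix}. By (a) and (d), the $p^n$-th power map is a bijection $B\to B_{\kappa^nr}$ which multiplies distances by $\kappa^n$. Hence $x*_ny:=(x^{p^n}y^{p^n})^{p^{-n}}$ is a group law on $B$ for which $d$ is bi-invariant. From (d) and (c) we get
\[
d(x*_ny,\,x*_{n+1}y)\leq\kappa^{-1}\beta(\kappa^n\|x\|)\|y\|,\qquad d(x*_ny,\,y*_nx)\leq\beta(\kappa^n\|x\|)\|y\|.
\]
So the limit $x\boxplus y$ exists and is symmetric in $x$ and $y$. The maps $*_n$ are equicontinuous, whence associativity and the invariance of $d$ pass to the limit. The neutral element and the inverses are the same for all $*_n$. Thus $(B,\boxplus)$ is a complete abelian group, in which the $j$-fold multiple of $x$ is $x^j$.

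As $\|x^j\|=|j|\,\|x\|$, the $\Z$-module structure extends to a $\Z_p$-module structure with the same property. Then $E':=B\otimes_{\Z_p}\Q_p$ is an ultrametric normed space. Its closed ball of radius $r$ is $B$, by (d), so $E'$ is complete. The inclusion $B\to E'$ is a chart satisfying {\bf H1}. Finally, the displayed estimates give
\[
d(xy,\,x\boxplus y)\leq\kappa^{-1}\beta(\|x\|)\|y\|\qquad\mbox{and}\qquad d(xy,yx)\leq\beta(\|y\|)\|x\|.
\]
Applying the first of these also to the pair $(y,x)$, we obtain {\bf H2}.

(f) Now $xy=x+y+o(\max\{\|x\|,\|y\|\})$, and so $x^p=px+o(\|x\|)$. Hence
\[
\|p^{-n-1}x^{p^{n+1}}-p^{-n}x^{p^n}\|\leq\alpha(\kappa^n\|x\|)\,\|x\|
\]
for a non-decreasing function $\alpha$ with $\alpha(s)\to0$ as $s\to0$. Since $E$ is ultrametric, $p^{-n}x^{p^n}$ converges uniformly on $B$. The limit $L$ is continuous, $L(x)=x+o(\|x\|)$, and $L(x^p)=pL(x)$. By (a), $\|L(x)-x\|\leq\delta\|x\|$, whence $\|L(x)\|=\|x\|$. Furthermore,
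\[
L(x*_ny)=p^{-n}L(x^{p^n}y^{p^n})=p^{-n}(x^{p^n}+y^{p^n})+o(1)\quad\mbox{as $n\to\infty$,}
\]
so that $L(x\boxplus y)=L(x)+L(y)$. Thus $L$ is an isometric homomorphism $(B,\boxplus)\to(B,+)$, and its image is a closed subgroup. Given $b_0\in B$, put $b_{m+1}:=b_m-L(b_m)$. Then $b_m\to0$, so $b_0=\sum_mL(b_m)$ lies in the image. Hence $L$ extends to an isometric isomorphism $E'\to E$, and $L\circ\phi$ is logarithmic by (e). The estimate for $L^{-1}$ follows from that for $L$, as $\|L(x)\|=\|x\|$.
\end{proof}

\noindent{\bf Proof of Theorem~B.}
In an analytic chart, (\ref{almost}) holds for every $\ve>0$. The converse follows from Proposition~\ref{ultra}\,(e) and Proposition~\ref{rigid}, applied with $\K=\Q_p$.

To see that the bound is optimal, equip $\Z_p$ with digitwise addition modulo $p$, without carries. This is a topological group, and the identity chart satisfies (\ref{almost}) with $\ve=|p|$. Every element has order dividing $p$, so no chart satisfies {\bf H1}. By Corollary~\ref{logchart}, the group is not analytic.\Punkt

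\noindent{\bf Proof of Theorem~C.}
The condition is necessary, because it holds in an analytic chart. Conversely, let $\phi$ be a chart of $G$ at $1$, with values in $E$, in which multiplication is differentiable at $(0,0)$. The derivative is $(x,y)\mto x+y$, so (\ref{almost}) holds for every $\ve>0$. Proposition~\ref{ultra}\,(f) provides the logarithmic chart $\psi:=L\circ\phi$, again with values in $E$.

Let $g\in G$, and express $c_g$ in the chart $\phi$. For small $y$, put $u_n:=p^{-n}y^{p^n}$, so that $u_n\to L(y)$. Then
\[
\Ad(g)L(y)=L(c_g(y))=\lim_{n\to\infty}p^{-n}c_g(p^nu_n)=c_g'(0)L(y).
\]
The last equality holds if $c_g$ is differentiable at $0$. It also holds if $c_g$ is $C^1$, since $p^{-n}c_g(p^nu_n)=c_g^{[1]}(0,u_n,p^n)$. Thus $\Ad(g)=c_g'(0)$ is $\K$-linear, and Proposition~\ref{rigid} gives a $\K$-analytic structure. In the charts $\phi$ and $\psi$, the identity map and its inverse are given by $L$ and $L^{-1}$, which are differentiable at $0$. Compatibility now follows from Lemma~\ref{homdiff}.\Punkt

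\noindent{\bf Proof of Theorem~A, completed.}
Let $k=1$, $\K$ be complete and $\dim E<\infty$. We may assume that $E=\K^d$ with the maximum norm. Multiplication is differentiable by {\bf\ref{defdiff}}, so Theorem~C applies. The chart $\psi$ from its proof gives $\exp_G$.\Punkt

\section{Lie groups without an analytic structure}\label{secex}
We now prove Theorem~D, so $\K$ is complete. The examples are built from functions with zero derivative, of the kind familiar from \cite{Sch} and \cite{NOA}.

For part (a), assume that $\Q_p\sub\K$. For $n\geq1$, choose a map $\sigma_n\colon\A\to\A$ which assigns to each $t$ a fixed representative of the coset $t+p^n\A$, with $\sigma_n(0)=0$. Put
\[
\rho_n(t):=t-\sigma_n(t),\qquad b_n(t,u):=\rho_n(t+u)-\rho_n(t)-\rho_n(u).
\]
Then $|\rho_n|\leq\kappa^n$ and $|b_n|\leq\kappa^n$. Since $b_n(t,u)=\sigma_n(t)+\sigma_n(u)-\sigma_n(t+u)$, the map $b_n$ is constant on the cosets of $(p^n\A)^2$. So it is smooth, and Lipschitz with constant $1$.\\[3mm]
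{\bf The example on {\boldmath $c_0(\K)$}.}
The bijection $t\mto(t+p^n\A,\rho_n(t))$ from $\A$ onto $\A/p^n\A\times p^n\A$ transports the addition of the product to the group law
\[
t\oplus_nu=t+u-b_n(t,u)
\]
on $\A$, with inversion $t\mto-t+b_n(t,-t)$. Let $G$ be the closed unit ball of $c_0(\K)$, which is open, with the law $\oplus_n$ in the $n$-th coordinate.

The map $b(x,y):=(b_n(x_n,y_n))_n$ is Lipschitz. The $n$-th coordinate of its difference quotient in the direction $(x',y')$ is given by $b_n^{[1]}$. It is continuous and bounded by $\max\{|x_n'|,|y_n'|\}$. So the tails are uniformly small near any given point, and $b^{[1]}$ exists as a continuous map to $c_0(\K)$. Hence $G$ is a $C^1_\K$-Lie group.

The element with entry $\sigma_n(p^{n-1})$ in position $n$, and $0$ elsewhere, has order $p$ and norm $\kappa^{n-1}$. So no chart satisfies {\bf H1}. By Corollary~\ref{logchart}, $G$ is not isomorphic to an analytic Banach-Lie group.\Punkt

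\noindent{\bf The example on {\boldmath $\ell^1(\K)$}.}
Choose $a_m\in\A$ with $a_m\to0$ and $A_n:=\sum_{m=1}^n|a_m|\to\infty$. Let $V$ be the open subgroup of $\ell^1(\N,\K)$ consisting of the sequences with entries in $\A$. Define
\[
b\colon V\times V\to\ell^1(\N\times\N,\K),\qquad b(t,u):=\big(a_mb_m(t_i,u_i)\big)_{i,m}.
\]
The function $\omega(h):=(1-\kappa)^{-1}\sup\{|a_m|\colon\kappa^m<h\}$ is non-decreasing and tends to $0$ as $h\to0$. If two points of $\A^2$ have distance $h>0$, the values of $b_m$ at these points agree unless $\kappa^m<h$. So the sum over $m$ of $|a_m|$ times the distance of these values is at most $\omega(h)h$. Summing over $i$, we see that $b$ does take values in $\ell^1$, and that
\[
\|b(t,u)-b(t',u')\|\leq\omega(h)h\qquad\mbox{for}\quad h:=\|t-t'\|+\|u-u'\|.
\]
Thus $b$ is strictly differentiable, with zero derivative. It is a symmetric cocycle with $b(t,0)=0$. Hence $G:=V\times\ell^1(\N\times\N,\K)$, with
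\[
(t,y)(u,z):=(t+u,\,y+z+b(t,u)),
\]
is an abelian $SC^1$-Lie group. Its model space is isomorphic to $\ell^1(\K)$, and we give it the $\ell^1$-norm.

For $i\in\N$ and $t\in\A$, let $\eta_i(t)\in G$ have first component $te_i$, and second component with entries $a_m\rho_m(t)$ in the positions $(i,m)$ and $0$ elsewhere. Each $\eta_i\colon\A\to G$ is a homomorphism. As $\rho_m(p^n)=p^n$ for $m\leq n$, the number $\nu_n:=\|\eta_i(p^n)\|$, which is independent of $i$, satisfies
\[
\kappa^nA_n\leq\nu_n\leq(n+1)\kappa^n+\sum_{m>n}\kappa^m.
\]
Choose positive integers $N_n$ with $N_n\kappa^n\to0$ and $N_n\kappa^nA_n\to\infty$, and put
\[
g_n:=\eta_1(p^n)\cdots\eta_{N_n}(p^n).
\]
The factors have disjoint supports, so $\|g_n\|=N_n\nu_n\to\infty$.

Suppose that $G$ had a logarithmic chart $\psi$ with values in some Banach space over $\K$. Choose a ball $B_s$ in that space on which {\bf H1} holds and $\|x*y\|\leq\|x\|+2\|y\|$. Since $\nu_n\to0$, there is $n_0$ with $\psi(\eta_i(p^{n_0}))\in B_s$ for all $i$. Then $\|\psi(\eta_i(p^n))\|\leq\kappa^{n-n_0}s$ for $n\geq n_0$, and hence $\|\psi(g_n)\|\leq2N_n\kappa^{n-n_0}s$ for large $n$. So $g_n$ tends to the identity, a contradiction. By Corollary~\ref{logchart}, this completes the proof of Theorem~D\,(a).\Punkt

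\noindent{\bf Proof of Theorem~D\,(b).}
By Ostrowski's Theorem, the absolute value is trivial on the prime field $\F$ of $\K$. Fix $t\in\K$ with $0<|t|<1$. For $n\geq1$, choose an $\F$-linear map $\lambda_n\colon\K\to\F$ which vanishes on the subspace $\{x\colon|x|<|t|^n\}$ and satisfies $\lambda_n(t^n)=1$. Then
\[
f:=\sum_{n\geq1}t^{n^2}\lambda_n\colon\K\to\K
\]
is additive, $|f(t^n)|=|t|^{n^2}$, and $f(x)=O(|x|^m)$ as $x\to0$, for every $m$.

We claim that $f$ is smooth. A function of one variable is smooth if and only if all of its divided differences $f^{<j>}$ extend continuously to $\K^{j+1}$ \cite[Prop.\,6.9]{BGN}. Each $\lambda_n$ is locally constant, hence smooth. Moreover $|\lambda_n^{<j>}|\leq|t|^{-nj}$, by induction on $j$. Indeed, if $j\geq1$ and all arguments are at distance less than $|t|^n$ from each other, the divided difference vanishes. Otherwise we use its symmetry to divide by a difference of absolute value at least $|t|^n$. So $\sum_nt^{n^2}\lambda_n^{<j>}$ converges uniformly for each $j$, which proves the claim.

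Now $G:=\K^2$, with $(x,z)(x',z'):=(x+x',\,z+z'+xf(x'))$, is a smooth Lie group. Its commutator map takes the value $(0,\,xf(x')-x'f(x))$, so it vanishes to infinite order at the identity. The same would hold in a chart of a $C^1_\K$-compatible analytic structure, because $C^1$-maps are locally Lipschitz by {\bf\ref{defdiff}}. Being analytic, the commutator map would then vanish on a neighbourhood of the identity. But for $x=t^n$ and $x'=t^{n+1}$, the terms $xf(x')$ and $x'f(x)$ have the different absolute values $|t|^{n^2+3n+1}$ and $|t|^{n^2+n+1}$.\Punkt

\appendix
\section{Proofs of the lemmas from Section~1}\label{app}
{\bf Proof of Lemma~\ref{super}.}
The set $C(S,U)$ is open in $C(S,E)$, since $S$ is compact. For $\gamma\in C(S,U)$, the map $(s,y)\mto f_s(\gamma(s)+y)-f_s(\gamma(s))$ is continuous near $S\times\{0\}$ and vanishes on this set. By compactness, it is uniformly small for small $y$. This proves the case $k=0$.

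If $k\geq1$, let $F_1(s,\xi):=f_s^{[1]}(\xi)$, a $C^{k-1}$-family. Regarding $t$ as a constant function, we obtain a continuous linear map $(\gamma,\eta,t)\mto(\gamma,\eta,t)\in C(S,E\times E\times\K)$, which takes $C(S,U)^{[1]}$ into $C(S,U^{[1]})$. Its composition with $(F_1)_*$ is $C^{k-1}$ by induction, and extends the difference quotient of $f_*$. So $f_*$ is $C^k$. Setting $t=0$ gives the formula for the derivative.\Punkt

\noindent{\bf Proof of Lemma~\ref{homdiff}.}
Translations are of class $\cC$. It therefore suffices to show, in the respective cases, that $f$ is differentiable at $0$, $C^1$ near $0$, or strictly differentiable at $0$. In the first case there is nothing to prove.

In the $C^1$-case, we extend the calculation for curves in \cite[Lemma~3.2]{ANA}. Put $q(w,t):=t^{-1}f(tw)$ for $t\neq0$, and $q(w,0):=f'(0)w$. This map is continuous, since $f$ is continuous and differentiable at $0$. Let $\nu(x,y):=x^{-1}*y$ in $G$, and let $\mu$ be the multiplication of $H$. For small $x$ and $x+tv$, the vector $w:=\nu^{[1]}((x,x),(0,v),t)$ depends continuously on $(x,v,t)$ and satisfies $x+tv=x*(tw)$. Hence, for $t\neq0$,
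\[
t^{-1}\big(f(x+tv)-f(x)\big)=\mu^{[1]}\big((f(x),0),(0,q(w,t)),t\big).
\]
The right hand side is continuous also at $t=0$.

In the $SC^1$-case, put $w:=x^{-1}*y$. As $(x,y)\to(0,0)$, strict differentiability of the two multiplications gives
\[
y-x=x*w-x*0=w+o(\|w\|),\qquad f(y)-f(x)=f(w)+o(\|f(w)\|).
\]
Since $f(w)=f'(0)w+o(\|w\|)$, we obtain $f(y)-f(x)=f'(0)(y-x)+o(\|y-x\|)$.\Punkt

\noindent{\bf Proof of Lemma~\ref{bch}.}
Choose $M>0$ with $\|[x,y]\|\leq M\|x\|\,\|y\|$. By Dynkin's formula \cite[Ch.\,II, \S6.4]{BLi}, the term of degree $n$ of the Hausdorff series is a linear combination of $2^n$ iterated brackets of length $n$. Each coefficient is a sum of rational numbers $\pm1/(nmq)$, where $1\leq m\leq n$ and $q$ divides $n!$. So it has absolute value at most $\kappa^{-3n}$. The term of degree $n$ therefore comes from an $n$-linear map $H_n$ on $E\times E$ with $\|H_n\|\leq2^n\kappa^{-3n}M^{n-1}$, and the series converges near $(0,0)$.

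The identities in (a) hold for the formal series. They hold near $0$ because convergent series are composed by formal substitution. For (b), note that $x\circ y-x-y$ has Lipschitz constant at most $\sum_{n\geq2}n\|H_n\|s^{n-1}=O(s)$ on $B_s\times B_s$.\Punkt

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BGN} W. Bertram, H. Gl\"ockner and K.-H. Neeb, {\em Differential calculus over general base fields and rings}, Expo. Math. {\bf 22} (2004), 213--282.
\bibitem{Bir} G. Birkhoff, {\em Analytical groups}, Trans. Amer. Math. Soc. {\bf 43} (1938), 61--101.
\bibitem{BVa} N. Bourbaki, ``Vari\'et\'es diff\'erentielles et analytiques. Fascicule de r\'esultats,'' Hermann, 1967.
\bibitem{BLi} N. Bourbaki, ``Lie Groups and Lie Algebras, Chapters 1--3,'' Springer, 1989.
\bibitem{Dix} J.\,D. Dixon, M.\,P.\,F. du Sautoy, A. Mann and D. Segal, ``Analytic Pro-$p$ Groups,'' 2nd ed., Cambridge University Press, 1999.
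\bibitem{ANA} H. Gl\"ockner, {\em Every smooth $p$-adic Lie group admits a compatible analytic structure}, Forum Math. {\bf 18} (2006), 45--84; arXiv:math/0312113.
\bibitem{NOA} H. Gl\"ockner, {\em Smooth Lie groups over local fields of positive characteristic need not be analytic}, J. Algebra {\bf 285} (2005), 356--371.
\bibitem{IM2} H. Gl\"ockner, {\em Finite order differentiability properties, fixed points and implicit functions over valued fields}, arXiv:math/0511218.
\bibitem{SUR} H. Gl\"ockner, {\em Aspects of $p$-adic non-linear functional analysis}, in: ``$p$-Adic Mathematical Physics,'' AIP Conf. Proc. {\bf 826} (2006); arXiv:math/0602081.
\bibitem{Irw} M.\,C. Irwin, {\em On the stable manifold theorem}, Bull. London Math. Soc. {\bf 2} (1970), 196--198.
\bibitem{Kle} V.\,L. Klee, {\em Invariant metrics in groups $($solution of a problem of Banach$)$}, Proc. Amer. Math. Soc. {\bf 3} (1952), 484--487.
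\bibitem{Laz} M. Lazard, {\em Groupes analytiques $p$-adiques}, Publ. Math. IHES {\bf 26} (1965), 389--603.
\bibitem{Mai} B. Maissen, {\em Lie-Gruppen mit Banachr\"aumen als Parameterr\"aume}, Acta Math. {\bf 108} (1962), 229--270.
\bibitem{MaZ} D. Montgomery and L. Zippin, ``Topological Transformation Groups,'' Interscience, 1955.
\bibitem{Rib} M. Ribe, {\em Examples for the nonlocally convex three space problem}, Proc. Amer. Math. Soc. {\bf 73} (1979), 351--355.
\bibitem{Sch} W.\,H. Schikhof, ``Ultrametric Calculus,'' Cambridge University Press, 1984.
\bibitem{Ste} S. Sternberg, {\em Local contractions and a theorem of Poincar\'e}, Amer. J. Math. {\bf 79} (1957), 809--824.
\end{thebibliography}}
\end{document}
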